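\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\allowdisplaybreaks

\begin{document}

\title{\Large\textbf{Exact dependence of the one-loop effective action of a massive scalar field on the splitting of spacetime into space and time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop effective action of a massive scalar field is defined by diagonalizing the instantaneous Hamiltonian and cutting off its spectrum. In two dimensions its dependence on the splitting into space and time is found exactly, for any mass, on flat and curved backgrounds, and without an adiabatic approximation. If the initial and final vacua are the same vector, this dependence is an explicit local functional with at most two derivatives. If the final vacuum is obtained by parallel transport, a Berry phase is subtracted. This phase is the only source of non-local dependence on the splitting, and its large mass expansion is proved to diverge. In any dimension $D$, with a fixed vacuum and a smooth cutoff, the dependence on the splitting is shown to be a polynomial in $m^2$ of degree less than $D$.
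\end{abstract}

\section{Introduction}

In canonical quantization the one-loop effective action is the logarithm of the vacuum-to-vacuum amplitude of a free field on a given background. To write down the Hamiltonian one has to split the spacetime into space and time, and a cutoff on the energies inherits this choice. Covariant renormalization prescriptions have long been known \cite{BD}. They do not tell us what the Hamiltonian construction gives and, in particular, whether it differs from a covariant functional by local terms only.

Kazinski and Miller \cite{KM} studied this question for a massive scalar field, following earlier work on stationary backgrounds \cite{KK}. They wrote the effective action as the sum of the integrated zero-point energy and the logarithm of a Fredholm determinant. For a family of coordinate systems on the two-dimensional Minkowski spacetime they dropped the determinant on the basis of an adiabatic estimate. The zero-point energy was then analyzed at large mass with the help of an approximating solvable potential. Their conclusion (Theorem 2 of \cite{KM}) is that the effective action depends on the splitting through terms non-analytic in $m^{-2}$, which local counterterms cannot remove. The formalism was developed further in \cite{K20}, but we know of no evaluation of the omitted determinant. Here both terms are treated exactly.

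Much is known for the massless field in two dimensions. The anomaly of the functional Schr\"odinger equation was found by Kucha\v{r} \cite{Kuchar} and derived rigorously by Torre and Varadarajan \cite{TV1}, who also showed that evolution between arbitrary slices is generally not unitary in higher dimensions \cite{TV2}. The local Lagrangian that compensates the Virasoro anomaly goes back to Teitelboim \cite{Teit} (see also \cite{KLT,FIKT}). The ground state energy of an inhomogeneous chiral Hamiltonian was computed by Flanagan \cite{Flan}, and the Berry phases on Virasoro orbits by Oblak \cite{Oblak}. We use ideas from these papers below. Recent work on the massive $in$-$out$ amplitude either divides it out \cite{Der} or leaves its phase to a convention for the endpoint states \cite{ZZ}.

The definitions are given in Sect.~\ref{Setting}. In Sect.~\ref{Mass} we prove the theorem on the mass dependence in arbitrary dimension. From Sect.~\ref{Removal} onward the spacetime is two-dimensional. In that section the effective action is separated into a convergent part and the average of the cutoff Hamiltonian in a fixed state. The change of the first under a change of splitting is found in Sect.~\ref{Ward}, and the asymptotics of the second in Sect.~\ref{Average}. The Berry phase is studied in Sect.~\ref{Berry}. The two-dimensional results are collected as theorems in the Conclusion. App.~\ref{Estimates} contains the operator estimates and App.~\ref{Variation} the variation of a local functional.

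Our main result is the following. Let
\begin{equation}\label{metric2}
 ds^2=N^2dt^2-e^{2\la}(dx+s\,dt)^2,\qquad N_\pm:=N\pm e^{\la}s>0,\qquad K:=(\dot\la-s\la'-s')/N,
\end{equation}
where the dot and the prime denote $\partial_t$ and $\partial_x$. If the same vector is used as the initial and the final vacuum, then the effective action with a smooth cutoff $\La$ is $\Ga_\La=W+S_\La+o(1)$. Here $W$ does not depend on the splitting, and
\begin{equation}\label{S}
 S_\La=\int d^2x\Big\{-\sqrt{|g|}\Big[\frac{\kappa\La^2}{2\pi g_{00}}+\frac{m^2}{8\pi}\ln\frac{c\La^2}{m^2g_{00}}\Big]
 +\frac1{24\pi}\Big[\sqrt{|g|}K^2-\frac{e^{-\la}}2\sum_\pm\frac{N_\pm'^2}{N_\pm}\Big]\Big\},
\end{equation}
with constants $\kappa$, $c$ fixed by the shape of the cutoff. So with this definition a local counterterm restores covariance. The formula used in \cite{KM} corresponds to a final vacuum that carries the Berry phase $\gamma$ of the whole history, and it gives $\Ga_\La-\gamma$. We prove that $\gamma$ cannot be canceled by a local counterterm. This establishes the conclusion of \cite{KM} for that phase convention and identifies its cause. It also shows that the omitted determinant is not small: for weak slow deformations it doubles the term of order $m^{-2}$.

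\section{Scalar field with an energy cutoff}\label{Setting}

Let $\Sigma$ be a closed manifold of dimension $D-1\geq1$. Consider on $[t_{in},t_{out}]\times\Sigma$ a smooth metric
\begin{equation}
 ds^2=N^2dt^2-\sigma_{ij}(dx^i+s^idt)(dx^j+s^jdt).
\end{equation}
We call it \emph{admissible} if $N>0$, $\sigma_{ij}$ is positive definite, $g_{00}>0$, and near both $t_{in}$ and $t_{out}$ it equals one fixed time-independent metric. Thus the slices are space-like and $\partial_t$ is time-like. For $m>0$ the Hamiltonian
\begin{equation}\label{H}
 H=\frac12\int d\mathbf{x}\Big[\frac{N}{\sqrt\sigma}\pi^2+2\pi s^i\partial_i\phi+N\sqrt\sigma(\sigma^{ij}\partial_i\phi\partial_j\phi+m^2\phi^2)\Big]
\end{equation}
is then positive definite. On the complexified phase space of pairs $z=(\phi,\pi)$ introduce the Hermitian form and the generator $B(t)$ by
\begin{equation}\label{form}
 (z_1,z_2):=i\int d\mathbf{x}(\bar\phi_1\pi_2-\bar\pi_1\phi_2),\qquad i\dot z=B(t)z,
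\end{equation}
so that $H=\frac12(z,Bz)$ for real $z$. The eigenvalues of $B(t)$ are $\pm\omega_\alpha(t)$, where $\omega_\alpha>0$ are the instantaneous one-particle energies. The classical evolution operator is denoted by $M(t,t')$.

A \emph{change of the splitting} is a replacement $g\to\chi^*g$, where both metrics are admissible and the diffeomorphism $\chi$ is the identity near $t_{in}$ and $t_{out}$. A quantity unaffected by such replacements is called \emph{invariant}. The operator $M(t_{out},t_{in})$ is invariant because the Klein-Gordon equation is covariant.

We work in the Sobolev spaces $\cH^r:=H^{r+1/2}(\Sigma)\oplus H^{r-1/2}(\Sigma)$. An operator has \emph{order} $a$ if it is bounded from $\cH^{r}$ to $\cH^{r-a}$ for all $r$. Traces and the Schatten classes $\fS_q$ refer to $\cH^0$. An operator of order $-a<0$ belongs to $\fS_q$ when $aq>D-1$. A \emph{polarization} is an involution $\Theta=-\bar\Theta$ of order zero such that $(z_1,\Theta z_2)$ is an equivalent scalar product on $\cH^0$. It defines a Fock vacuum, the projectors $P_\pm=(1\pm\Theta)/2$, and the blocks $X_{+-}=P_+XP_-$, etc. The initial vacuum $|0\rangle$ corresponds to $\Theta_0:=\sgn B(t_{in})=\sgn B(t_{out})$.

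\paragraph{Cutoff.}
Let $F$ be a real even function of compact support that equals $1$ near zero. We take $F$ to be either smooth or the sharp cutoff $\theta(1-|x|)$ of \cite{KM}. Put
\begin{equation}\label{cutoff}
 h(x):=xF(x),\qquad B_\La:=\La h(B/\La),\qquad \kappa:=\int_0^\infty h(x)dx,\qquad \ln c:=-2\int_0^\infty \ln x\,dF(x).
\end{equation}
For the sharp cutoff $\kappa=1/2$ and $c=1$. The Weyl quantization of the finite rank form $\frac12(z,B_\La z)$ is
\begin{equation}
 \hat H_\La(t)=\sum_\alpha\omega_\alpha F(\omega_\alpha/\La)\hat a^\dag_\alpha(t)\hat a_\alpha(t)+E_\La(t),\qquad E_\La(t):=\frac12\sum_\alpha\omega_\alpha F(\omega_\alpha/\La).
\end{equation}
Let $\hat U_\La$ be the quantum evolution from $t_{in}$ to $t_{out}$ generated by $\hat H_\La$, and let $M_\La(t,t')$ be the classical evolution generated by $B_\La$. The effective action is defined by
\begin{equation}\label{Gamma_def}
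 e^{i\Ga_\La}:=\langle0|\hat U_\La|0\rangle.
\end{equation}
For a Weyl ordered quadratic Hamiltonian with a trace-class generator, the vacuum amplitude equals $(\det M_{--})^{-1/2}$, where $M$ is the classical evolution (see \cite{Berezin} and Theorem 4 of \cite{KM}). Hence
\begin{equation}\label{Gamma_det}
 \Ga_\La=\frac i2\ln\det T_\La,\qquad T_\La:=P_++P_-M_\La(t_{out},t_{in})P_-,
\end{equation}
with the projectors of $\Theta_0$. The determinant never vanishes (Lemma~\ref{lem_evol}), and the branch of the logarithm is fixed by continuity in the final time.

\paragraph{Phase of the final vacuum.}
There is a second natural definition. Let $|\Omega(t)\rangle$ be the normalized instantaneous vacuum with the phase fixed by $|\Omega(t_{in})\rangle=|0\rangle$ and $\langle\Omega|\dot\Omega\rangle=0$. For $D=2$ it exists in the initial Fock space (Sect.~\ref{Berry}). The Hamiltonian returns to its initial value, so $|\Omega(t_{out})\rangle=e^{i\gamma}|0\rangle$, where $\gamma$ is the Berry phase \cite{Berry}. Put
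\begin{equation}\label{Gamma_tr}
 e^{i\Ga^{tr}_\La}:=\langle\Omega(t_{out})|\hat U_\La|0\rangle,\qquad \Ga^{tr}_\La=\Ga_\La-\gamma.
\end{equation}
Formula (35) of \cite{KM} computes $\Ga^{tr}_\La$. Indeed, it is the vacuum average of $\hat W\hat U_\La$, where the generator of $\hat W$, Eq.~(18) there, is normal ordered with respect to the instantaneous vacuum. This normal ordering is the condition $\langle\Omega|\dot\Omega\rangle=0$ for $|\Omega\rangle=\hat W^{-1}|0\rangle$. The same choice is made explicitly in Eq.~(31) of \cite{K20}.

\section{Dependence on the mass}\label{Mass}

As in perturbation theory, each derivative with respect to $m^2$ improves the ultraviolet behavior. This gives a statement valid in any dimension.

\begin{thm}\label{thm_mass}
 Let $F$ be smooth. Then $(\partial/\partial m^2)^D\Ga_\La$ converges as $\La\to\infty$, and the limit is invariant and independent of $F$. For every change of the splitting there are polynomials $p_\La$ of degree at most $D-1$ such that
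 \begin{equation}\label{poly}
  \Ga_\La[\chi^*g]-\Ga_\La[g]=p_\La(m^2)+o(1)
 \end{equation}
 uniformly on compact subsets of $m>0$. If $\sum_ic_im_i^{2j}=0$ for $j=0,\dots,D-1$, then the Pauli-Villars combination $\sum_ic_i\Ga_\La|_{m=m_i}$ has a finite invariant limit.
\end{thm}

\begin{proof}
 Put $\mu=m^2$. The operator $X=\partial_\mu B$ maps $(\phi,\pi)$ to $(0,-i\sqrt{|g|}\phi)$. It has order $-1$, so $X\in\fS_D$. At fixed $\La$ the operator $B_\La$ is smooth in $\mu$ in the operator norm and has locally bounded rank. It is therefore smooth in the trace norm, and so is $T_\La-1$. Differentiating \eqref{Gamma_det}, we find that $\partial_\mu^D\Ga_\La$ is a linear combination, with numerical coefficients, of the traces
 \begin{equation}\label{traces}
  \Sp\big(T_\La^{-1}\partial_\mu^{j_1}T_\La\cdots T_\La^{-1}\partial_\mu^{j_n}T_\La\big),\qquad j_i\geq1,\quad j_1+\dots+j_n=D.
 \end{equation}

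 Let $1\leq j\leq D$. By Duhamel's formula, $\partial^j_\mu M_\La$ is a finite sum of time-ordered integrals. Their integrands are products of operators $M_\La(t,t')$ and $\partial_\mu^{l}B_\La(t)$, with the orders $l\geq1$ adding up to $j$. By Lemma~\ref{lem_cut}, $\partial_\mu B_\La\to X$ in $\fS_D$ and $\partial^l_\mu B_\La\to0$ in $\fS_{D/l}$ for $l\geq2$. Lemma~\ref{lem_evol} and H\"older's inequality then give $\partial^j_\mu M_\La\to\partial^j_\mu M$ in $\fS_{D/j}$.

 The projectors $P_\pm$ depend on $\mu$ but not on $\La$. Differentiating \eqref{sign} shows that $\partial_\mu^jP_\pm\in\fS_{D/j}$. Hence $\partial_\mu^jT_\La\to\partial^j_\mu T$ in $\fS_{D/j}$, where $T:=P_++P_-M(t_{out},t_{in})P_-$. Also $T_\La^{-1}\to T^{-1}$ strongly, by Lemma~\ref{lem_evol}. Thus each trace \eqref{traces} converges to the same expression with $T$ in place of $T_\La$. The operator $T$ is invariant for all $\mu$, which proves the first statement.

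 All the bounds are locally uniform in $\mu$. The other two statements follow from Taylor's formula with the integral remainder and dominated convergence.
\end{proof}

\section{Removal of the cutoff}\label{Removal}

Let now $D=2$, let $x$ be periodic with period $L$, and let the metric \eqref{metric2} equal $\eta_{\mu\nu}$ near $t_{in}$ and $t_{out}$. We require that $\chi$ lift to a map of the strip $[t_{in},t_{out}]\times\mathbb{R}$ that is the identity near both edges. Any compactly supported diffeomorphism of the Minkowski plane has this property in a sufficiently large box. Until Sect.~\ref{Berry} we choose units in which $L=2\pi$.

With the notation
\begin{equation}
 n:=Ne^{-\la},\qquad w:=m^2\sqrt{|g|},\qquad v_\pm:=n\pm s=e^{-\la}N_\pm,\qquad j_\pm:=(\pi\pm\phi')/\sqrt2,
\end{equation}
the Hamiltonian becomes
\begin{equation}\label{H2}
 H=\frac12\int dx\big[n(\pi^2+\phi'^2)+2s\pi\phi'+w\phi^2\big]=\frac12\int dx\big[v_+j_+^2+v_-j_-^2+w\phi^2\big].
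\end{equation}
An even positive sequence $\Omega_k$ comparable to $1+|k|$ defines a polarization through the expansion
\begin{equation}
 \phi=\sum_k\frac{a_ke^{ikx}+\bar a_ke^{-ikx}}{\sqrt{2L\Omega_k}},\qquad
 \pi=-i\sum_k\sqrt{\frac{\Omega_k}{2L}}\big(a_ke^{ikx}-\bar a_ke^{-ikx}\big).
\end{equation}
Substituting it into \eqref{H2}, we obtain $B_{+-}=A$ and $B_{-+}=-\bar A$, where
\begin{equation}\label{A}
 A_{kl}=\frac{w_{k+l}-(\Omega_k\Omega_l+kl)n_{k+l}+(\Omega_kl+\Omega_lk)s_{k+l}}{2\sqrt{\Omega_k\Omega_l}},\qquad f_p:=\frac1L\int dx\,fe^{-ipx}.
\end{equation}
The vacuum polarization $\Theta_0$ has $\Omega_k=\omega_k:=\sqrt{k^2+m^2}$. The calculation is simpler in the polarization $\Theta_*$ given by
\begin{equation}\label{star}
 \Omega_k=|k|\quad(k\neq0),\qquad \Omega_0=1/3.
\end{equation}
The value $1/3$ will remove some terms that would otherwise cancel only at the end. For \eqref{star} the coefficients of $n_{k+l}$ and $s_{k+l}$ in \eqref{A} vanish when $kl<0$. When $kl\geq0$ we have $|k+l|=|k|+|l|$. So these two terms define a smoothing operator, and $A$ has order $-1$.

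\paragraph{Change of polarization.}
Let $\Ga^*_\La$ be \eqref{Gamma_det} with $\Theta_*$ in place of $\Theta_0$. Join the sequences \eqref{star} and $\omega_k$ by a segment with parameter $\tau\in[0,1]$. The operators $\partial_\tau P_\pm$ are block diagonal in $|k|$, with blocks of norm $O(|\partial_\tau\Omega_k|/\Omega_k)=O(k^{-2})$. Hence they are trace-class. Each term of $\partial_\tau T_\La$ contains one of them, and Lemma~\ref{lem_evol} gives
\begin{equation}\label{W0}
 \Ga_\La-\Ga^*_\La=\frac i2\int_0^1d\tau\Sp(T_\La^{-1}\partial_\tau T_\La)\;\longrightarrow\;\frac i2\int_0^1d\tau\Sp(T^{-1}\partial_\tau T)=:W_0.
\end{equation}
The limit $W_0$ depends on the metric only through $M(t_{out},t_{in})$, so it is invariant.

\paragraph{Convergent part.}
From here to the end of Sect.~\ref{Average} all blocks refer to $\Theta_*$, and $M$, $M_\La$ without arguments evolve from $t_{in}$ to $t$. Taking the $--$ block of $i\dot M_\La=B_\La M_\La$ and using $\Sp B_\La=0$, we have
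\begin{equation}\label{split}
 \Ga^*_\La=\frac12\int dt\Sp\big[(B_\La)_{-+}(M_\La)_{+-}(M_\La)_{--}^{-1}\big]-\int dt\,\cE_\La(t),\qquad \cE_\La:=\frac14\Sp(\Theta_*B_\La).
\end{equation}
Here $\cE_\La$ is the average of $\hat H_\La$ in the vacuum of $\Theta_*$.

By Lemma~\ref{lem_sign} the operator $\Delta(t):=\Theta_*-\sgn B(t)$ has order $-7/4$. So $\Delta B$ and $B\Delta$ are Hilbert-Schmidt, and
\begin{equation}
 [\Theta_*,B_\La]=\Delta B\,F(B/\La)-F(B/\La)\,B\Delta\;\longrightarrow\;[\Theta_*,B]\quad\text{in }\fS_2.
\end{equation}
Lemma~\ref{lem_evol} and the identity
\begin{equation}
 [\Theta_*,M_\La]=-i\int_{t_{in}}^tdt'M_\La(t,t')[\Theta_*,B_\La(t')]M_\La(t',t_{in})
\end{equation}
show that $(M_\La)_{+-}\to M_{+-}$ in $\fS_2$ as well. Consequently, for both smooth and sharp cutoffs,
\begin{equation}\label{decomp}
 \Ga_\La=W_0+\Ga_n-\int dt\,\cE_\La+o(1),\qquad \Ga_n:=\frac12\int dt\Sp\big(B_{-+}M_{+-}M_{--}^{-1}\big).
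\end{equation}

The average $\cE_\La$ is simply related to the zero-point energy $E_\La$. Since $\Theta_*^2=1$, the anticommutator of $\Delta$ and $\sgn B$ equals $-\Delta^2$. Therefore
\begin{equation}\label{shape}
 \cE_\La-E_\La=\frac14\Sp(\Delta B_\La)=-\frac18\Sp\big[\Delta^2|B|F(B/\La)\big]\;\longrightarrow\;-\frac18\Sp(\Delta^2|B|).
\end{equation}
It follows that $\Ga_\La+\int dt\,E_\La$ has a finite limit, which is the same for all $F$, including the sharp one.

\section{Change of the splitting}\label{Ward}

We first join two splittings by a path. The metric $\chi^*g$ is $g$ written in the coordinates $(t_1,x_1)=(t,x)\circ\chi^{-1}$. Admissibility implies that $dt$, $dt_1$ are time-like and $dx$, $dx_1$ are space-like. By continuity from the edges, each of these pairs lies in one quadrant of the cotangent plane bounded by null lines. The quadrants are convex. Hence the map $(1-u)(t,x)+u(t_1,x_1)$, $u\in[0,1]$, also has one time-like and one space-like differential. It is a local diffeomorphism of the compact cylinder, it is the identity near the boundary, and it sends the interior to the interior. So it is a one-sheeted covering. Its inverse $\chi_u$ gives a path of admissible metrics $g_u=\chi_u^*g$ from $g$ to $\chi^*g$.

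Write $\partial_ug_u=\mathcal{L}_\zeta g_u$, where the vector field $\zeta$ generating $\chi_u$ vanishes near $t_{in}$ and $t_{out}$. When a slice is displaced along $\zeta$, the Cauchy data of a fixed solution evolve with the Hamiltonian \eqref{H2} whose coefficients are
\begin{equation}\label{tilde}
 \tilde n=\zeta^0n,\qquad\tilde s=\zeta^1+\zeta^0s,\qquad\tilde w=\zeta^0w.
\end{equation}
Denote its generator by $\tilde B$. Then $i\partial_tM=BM$ and $i\partial_uM=\tilde BM$, whence $\partial_uB-\partial_t\tilde B=i[B,\tilde B]$. The $--$ block of this relation reads
\begin{equation}\label{R}
 R:=\partial_uB_{--}-\partial_t\tilde B_{--}-i[B_{--},\tilde B_{--}]=i(B_{-+}\tilde B_{+-}-\tilde B_{-+}B_{+-}).
\end{equation}
The right-hand side is trace-class. Its trace is the usual Schwinger term \cite{Lundberg,Segal}.

Let $V(t,t')$ be the evolution generated by $B_{--}$. The block diagonal part of $B$ differs from $B$ by an operator of order $-1$. So $V$ exists on all Sobolev spaces and is smooth in $t$, $u$ on smooth vectors. For $V=V(t,t_{in})$ we have $i\partial_t(V^{-1}M_{--})=V^{-1}B_{-+}M_{+-}\in\fS_1$, and therefore
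\begin{equation}\label{Gn_det}
 \Ga_n=\frac i2\ln\det(V^{-1}M_{--})\big|_{t=t_{out}}.
\end{equation}
The operator $Y:=i\partial_uV-\tilde B_{--}V$ vanishes at $t_{in}$ and obeys $i\dot Y=B_{--}Y+iRV$ on smooth vectors. Since $\tilde B(t_{out})=0$, this gives
\begin{equation}
 \partial_uV(t_{out},t_{in})=-i\int dt\,V(t_{out},t)R(t)V(t,t_{in}).
\end{equation}
The right-hand side is continuous in $u$ in the trace norm, so the derivative exists in that norm. The factor $M_{--}$ in \eqref{Gn_det} does not depend on $u$. Thus
\begin{equation}\label{dGn}
 \partial_u\Ga_n=-\frac12\int dt\Sp R=-\int dt\,\im\sum_{k,l}\bar A_{kl}\tilde A_{kl}.
\end{equation}

Under $(k,l)\to(-k,-l)$ the coefficients of $w$ and $n$ in \eqref{A} are even and that of $s$ is odd. Hence only the cross terms between $s$ and $(w,n)$ contribute to the imaginary part. For the sequence \eqref{star} we have $(\Omega_kl+\Omega_lk)/(\Omega_k\Omega_l)=\sgn k+\sgn l$, with $\sgn0=0$. The required sums at fixed $k+l=p$ are finite:
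\begin{equation}
 \sum_{k+l=p}\frac{\sgn k+\sgn l}{4}=\frac p2,\qquad
 \sum_{k+l=p}\frac{\sgn k+\sgn l}{4}(\Omega_k\Omega_l+kl)=\frac{p^3-p}6+\frac{\Omega_0p}2=\frac{p^3}6.
\end{equation}
The cross terms are therefore $\sum_p[(\frac p2\bar w_p-\frac{p^3}6\bar n_p)\tilde s_p+\bar s_p(\frac p2\tilde w_p-\frac{p^3}6\tilde n_p)]$. Returning to the coordinate $x$, we obtain
\begin{equation}\label{anomaly}
 \partial_u\Ga_n=\int d^2x\Big[\frac1{4\pi}(w\tilde s'+s\tilde w')+\frac1{12\pi}(n\tilde s'''+s\tilde n''')\Big].
\end{equation}
No expansion in the mass has been made. In App.~\ref{Variation} we check that \eqref{anomaly} is also the variation of
\begin{equation}\label{I}
 I:=\int d^2x\Big[\frac{w\la}{4\pi}+\frac1{24\pi}\big(\sqrt{|g|}K^2-n\la'^2-2n'\la'\big)\Big].
\end{equation}
The second term is Teitelboim's Lagrangian \cite{Teit}. Integrating over $u$, we conclude that $\Ga_n-I$ is invariant.

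\section{Average energy}\label{Average}

It remains to find $\cE_\La$ at a fixed time. In this section $F$ is smooth. Every error $o(1)$ below is bounded uniformly in $t$ and so can be integrated over $t$.

\paragraph{Comparison Hamiltonian.}
Let $\phi_0=(2\pi)^{-1/2}\int\phi\,dx$ and $\pi_0=(2\pi)^{-1/2}\int\pi\,dx$. Let $J_\pm=j_\pm-\pi_0/\sqrt{4\pi}$ be the currents with their means removed. Consider
\begin{equation}
 H_c=\frac12\int dx(v_+J_+^2+v_-J_-^2)+\frac12(\pi_0^2+\Omega_0^2\phi_0^2),
\end{equation}
with the generator $B_c$ and the polarization $\Theta_c=\sgn B_c$. Then $B=B_c+X_0+X_w$, where $X_0$ is smoothing and of finite rank, and $X_w$ is the generator of $\frac12\int w\phi^2$, of order $-1$. The off-diagonal blocks of $B_c$ are smoothing. By Lemma~\ref{lem_sign}, so is $\Theta_*-\Theta_c$.

Define the numbers $\nu_\pm$ and the circle diffeomorphisms $y_\pm$ by
\begin{equation}
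 \frac{2\pi}{\nu_\pm}=\int\frac{dx}{v_\pm},\qquad y_\pm'=\frac{\nu_\pm}{v_\pm}.
\end{equation}
Apart from the zero-mode oscillator, $H_c$ has the frequencies $\omega^c_\alpha=k\nu_\pm$, $k=1,2,\ldots$. The $\phi$ component $u_\alpha$ of the corresponding normalized mode is $e^{\mp iky_\pm}/\sqrt{4\pi k}$ minus its mean over $x$. These means decrease faster than any power of $k$.

Lemma~\ref{lem_cut} with $q=2$ gives $B_\La=(B_c)_\La+\cD_\La X_0+\cD_\La X_w+O(\La^{-1})$ in the trace norm. The map $\cD_\La$ is defined by \eqref{DX} with $B=B_c$. We have $\cD_\La X_0\to X_0$ in $\fS_1$ and $\cD_\La X_w\to X_w$ in $\fS_2$. In the eigenbasis of $B_c$, the map $\cD_\La$ multiplies the diagonal matrix elements by $h'(\omega^c_\alpha/\La)$. Write $\Theta_*=\Theta_c+(\Theta_*-\Theta_c)$ in the terms with $B_c$ and $X_w$. We arrive at
\begin{multline}\label{E_terms}
 \cE_\La=\frac12\sum_\alpha\Big[\La h(\omega^c_\alpha/\La)+h'(\omega^c_\alpha/\La)\int dx\,w|u_\alpha|^2\Big]\\
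 +\frac14\Sp\big[(\Theta_*-\Theta_c)(B_c+X_w)\big]+\frac14\Sp(\Theta_*X_0)+o(1).
\end{multline}
The first trace is the difference of the averages of $H_c+\frac12\int w\phi^2$ in two vacua. Their two-point functions differ by a smooth kernel, so this trace can be found by point splitting.

\paragraph{Terms without the mass.}
The Euler-Maclaurin formula gives
\begin{equation}\label{t1}
 \frac12\sum_\alpha\La h(\omega^c_\alpha/\La)=\frac{\Omega_0}2+\sum_\pm\Big(\frac{\kappa\La^2}{2\nu_\pm}-\frac{\nu_\pm}{24}\Big)+o(1).
\end{equation}
In the vacuum of $\Theta_c$ the symmetrized two-point function of $J_\pm$ is
\begin{equation}
 -\frac{y'(x)y'(x_1)}{8\pi\sin^2\frac{y(x)-y(x_1)}2}=-\frac1{2\pi}\Big[\frac1{(x-x_1)^2}+\frac{\{y,x\}}6+\frac{y'^2}{12}\Big]+O(x-x_1),
\end{equation}
where $y=y_\pm$ and $\{y,x\}=(\ln y')''-\frac12(\ln y')'^2$ is the Schwarzian derivative. The vacuum of $\Theta_*$ corresponds to $y=x$. Using $\int v\{y,x\}dx=\frac12\int v'^2v^{-1}dx$ and $\int vy'^2dx=2\pi\nu$, we find (cf.~\cite{Flan})
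\begin{equation}\label{t2}
 \frac14\Sp\big[(\Theta_*-\Theta_c)B_c\big]=\sum_\pm\Big[\frac{\nu_\pm}{24}+\frac1{48\pi}\int dx\Big(\frac{v_\pm'^2}{v_\pm}-v_\pm\Big)\Big].
\end{equation}
In the vacuum of $\Theta_*$ we have $\langle\pi_0^2\rangle=\Omega_0/2$ and $\langle\pi_0J_\pm\rangle=0$. Hence
\begin{equation}\label{t3}
 \frac14\Sp(\Theta_*X_0)=\frac{\Omega_0}{16\pi}\int dx(v_++v_-)-\frac{\Omega_0}2.
\end{equation}
In the sum of \eqref{t1}, \eqref{t2}, and \eqref{t3} the non-local terms $\nu_\pm/24$ cancel. So do the terms linear in $v_\pm$, because $\Omega_0=1/3$.

\paragraph{Terms with the mass.}
The means subtracted from $u_\alpha$ give absolutely convergent contributions. These enter the two terms of \eqref{E_terms} that contain $w$ with opposite signs and cancel as $\La\to\infty$. The zero mode gives a numerical multiple of $\int w\,dx$. It remains to consider the pure exponentials. As $\delta\to0$,
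\begin{equation}
 \sum_{k\geq1}\frac{h'(k\delta)}k=-\int_0^\infty dx\,h''(x)\sum_{k\leq x/\delta}\frac1k=\ln\frac{\sqrt c}\delta+\gamma_E-1+o(1),
\end{equation}
where $\gamma_E$ is Euler's constant. This is used with $\delta=\nu_\pm/\La$. Each chirality contributes $-\frac1{4\pi}\ln|2\sin\frac{y(x)-y(x_1)}2|$ to the two-point function of $\phi$. It therefore contributes $\frac1{4\pi}\ln y_\pm'=\frac1{4\pi}\ln(\nu_\pm/v_\pm)$ to the difference of the averages of $\phi^2$. The numbers $\nu_\pm$ cancel again, and
\begin{equation}\label{E_final}
 \cE_\La=\int dx\Big\{\sum_\pm\Big[\frac{\kappa\La^2}{4\pi v_\pm}+\frac{v_\pm'^2}{48\pi v_\pm}\Big]+\frac w{8\pi}\Big[\ln\frac{c\La^2}{v_+v_-}+C_0\Big]\Big\}+o(1),
\end{equation}
where $C_0$ is a numerical constant.

Now use the relations
\begin{equation}
 g_{00}=e^{2\la}v_+v_-,\qquad \sum_\pm\frac1{v_\pm}=\frac{2\sqrt{|g|}}{g_{00}},\qquad
 n\la'^2+2n'\la'+\frac12\sum_\pm\frac{v_\pm'^2}{v_\pm}=\frac{e^{-\la}}2\sum_\pm\frac{N_\pm'^2}{N_\pm}.
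\end{equation}
Formulas \eqref{decomp}, \eqref{I}, and \eqref{E_final} combine into
\begin{equation}\label{total}
 \Ga_\La=W+S_\La+o(1),\qquad W:=W_0+(\Ga_n-I)-\frac{C_0+\ln m^2}{8\pi}\int d^2x\,w,
\end{equation}
with $S_\La$ given by \eqref{S}. Each of the three terms in $W$ is invariant and independent of $F$.

\section{Berry phase}\label{Berry}

We restore $L$ and take all blocks with respect to the vacuum polarization $\Theta_0$. By Lemma~\ref{lem_sign}, applied at $t$ and at $t_{in}$, the operator $\sgn B(t)-\Theta_0$ is a smooth $\fS_2$-valued function of $t$ and of any parameters of the metric. Put $\Pi=(1-\sgn B)/2$. The negative-frequency subspace of $B(t)$ is the graph $a=Q\bar a$ of the operator $Q=\Pi_{+-}\Pi_{--}^{-1}$. This operator is symmetric, has norm less than one, and is smooth in $\fS_2$. The instantaneous vacuum is, up to a phase, the Gaussian vector
\begin{equation}
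 \det(1-\bar QQ)^{1/4}\exp\big(\tfrac12\hat a^\dag Q\hat a^\dag\big)|0\rangle.
\end{equation}
The scalar product of two such exponentials is $\det(1-\bar Q_1Q_2)^{-1/2}$ \cite{Berezin}. Since $Q=0$ at $t_{in}$ and $t_{out}$, the Berry phase is
\begin{equation}\label{gamma}
 \gamma=-\frac12\im\int dt\Sp\big[(1-\bar QQ)^{-1}\bar Q\dot Q\big].
\end{equation}
It is finite and does not involve the cutoff.

\paragraph{Example.}
Take the Minkowski metric in the form
\begin{equation}\label{weak}
 ds^2=[d(t+\e\alpha)]^2-[d(x+\e\beta)]^2,
\end{equation}
where $\alpha(t,x)$ and $\beta(t,x)$ are smooth functions of compact support. It is admissible for small $\e$, and $\gamma=\e^2\gamma_2+O(\e^3)$. To first order,
\begin{equation}
 N=1+\e\dot\alpha,\qquad\la=\e\beta',\qquad s=\e b,\qquad b:=\dot\beta-\alpha'.
\end{equation}
Put $p=k+l$, $\omega_{kl}=\omega_k+\omega_l$, and $\varsigma=\omega_{kl}^2-p^2$. One checks that
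\begin{equation}
 \omega_k\omega_l+kl-m^2=\frac{2m^2p^2}\varsigma,\qquad \omega_k\omega_l+kl+m^2=\frac{2m^2\omega_{kl}^2}\varsigma,\qquad \omega_kl+\omega_lk=\frac{2m^2p\,\omega_{kl}}\varsigma.
\end{equation}
The graph of $Q$ is invariant under $B$, that is, $B_{+-}+B_{++}Q-QB_{--}-QB_{-+}Q=0$. Together with \eqref{A} this gives, to first order,
\begin{equation}
 Q_{kl}=-\frac{A_{kl}}{\omega_{kl}}=-\frac{\e m^2(U_{kl}+p\,\omega_{kl}b_p)}{\varsigma\,\omega_{kl}\sqrt{\omega_k\omega_l}},\qquad U_{kl}:=(\dot\alpha'')_p+\omega_{kl}^2(\beta')_p.
\end{equation}
As in \eqref{dGn}, only the cross terms contribute to \eqref{gamma}. Integrating by parts in $t$, we get
\begin{equation}
 \gamma_2=\re\int dt\sum_{k,l}\frac{m^4\,\bar U_{kl}\,(\dot b')_p}{\varsigma^2\omega_{kl}\omega_k\omega_l}.
\end{equation}
The summand is $O(|k|^{-5})$ for $|k|\gg|p|$ and decreases rapidly in $p$. So the sums tend to integrals as $L\to\infty$. At fixed $p$ pass to the variable $y=\sqrt{1-4m^2/\varsigma}$. It covers $(0,1)$ twice, and $|dk|/(\omega_k\omega_l)=2|dy|/[\omega_{kl}(1-y^2)]$. Then
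\begin{equation}\label{F}
 \int\frac{dk}{2\pi}\frac{m^4}{\varsigma^2\omega_{kl}\omega_k\omega_l}=\frac1{8\pi}\int_0^1\frac{(1-y^2)^2dy}{4m^2+p^2(1-y^2)}=:\cF(p),\qquad
 \int\frac{dk}{2\pi}\frac{m^4\omega_{kl}}{\varsigma^2\omega_k\omega_l}=\frac1{12\pi}.
\end{equation}
As a result,
\begin{equation}\label{gamma2}
 \gamma_2^\infty:=\lim_{L\to\infty}\gamma_2=\int d^2x\Big[\cF(-i\partial_x)\dot\alpha''+\frac{\beta'}{12\pi}\Big](\ddot\beta'-\dot\alpha'').
\end{equation}

\paragraph{Large mass expansion.}
Let $\beta=0$ and $\alpha\neq0$. Expanding the denominator in \eqref{F}, we obtain the series
\begin{equation}\label{series}
 -\gamma_2^\infty\sim\frac1{8\pi}\sum_{j=0}^\infty\frac{(-1)^jd_j}{(4m^2)^{j+1}}\int d^2x\,(\partial_x^{j+2}\dot\alpha)^2,\qquad d_j:=\int_0^1(1-y^2)^{j+2}dy.
\end{equation}
It is asymptotic, since each remainder is bounded by the first omitted term. We have $d_j^{1/j}\to1$. The Fourier transform of $\dot\alpha$ is a non-zero entire function, so its support is unbounded in $p$. Hence the $j$-th root of the integral in \eqref{series} tends to infinity, and the series diverges for every $m$.

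Following App.~D of \cite{KM}, a local counterterm is the integral of a sum of monomials in $g_{\mu\nu}-\eta_{\mu\nu}$ and its derivatives. Its coefficients are constants independent of $L$. We allow infinitely many derivatives, provided that the terms of each degree in the field converge for all momenta. On \eqref{weak} with $\beta=0$, the $\e^2$ term of such a functional is a quadratic form in $\alpha$ whose symbol is entire in the frequency $p_0$ and the momentum $p$. The symbol of $\gamma_2^\infty$ is $-p_0^2p^4\cF(p)$. Since $d_j^{1/j}\to1$, the Taylor series of $\cF$ has the finite radius of convergence $2m$. Therefore no local counterterm cancels $\gamma_2^\infty$.

\paragraph{Comparison with the adiabatic estimate.}
The linearization of the change of coordinates (58) of \cite{KM} has $\e\dot\alpha=\e\beta'=\varphi$. Take a profile $\varphi$ for which $\alpha$ and $\beta$ have compact support. Since $\cF(0)=1/(60\pi m^2)$, formulas \eqref{Gamma_tr}, \eqref{total}, and \eqref{gamma2} give for the term of order $\varphi^2m^{-2}$ in $\Ga^{tr}_\La$
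\begin{equation}\label{compare}
 \frac1{60\pi m^2}\int d^2x\,\varphi''(\varphi''-\ddot\varphi).
\end{equation}
The zero-point energy found in Sect.~5 of \cite{KM} contributes $(120\pi m^2)^{-1}\int d^2x\,\varphi''^2$ to this order. For slowly varying $\varphi$ this is half of \eqref{compare}, so the determinant supplies the other half.

The reason is that the shift is a time integral of $\varphi'$. Its time derivative stays finite however slowly $\varphi$ varies. Moreover, the metric (51) of \cite{KM} has $g_{11}=-g_{00}(1-f^2)$, where $f$ grows in proportion to the duration of the process. In the adiabatic limit taken there at a fixed amplitude, the slices cease to be space-like.

\section{Conclusion}

The two-dimensional results can be stated as follows.

\begin{thm}\label{thm_main}
 Let $m>0$, let $g$ be an admissible metric on the cylinder as in Sect.~\ref{Removal}, and let $F$ be smooth. Then $\Ga_\La[g]-S_\La[g]$, with $S_\La$ given by \eqref{S}, converges as $\La\to\infty$ to a functional $W[g]$ that is invariant and independent of $F$. In particular, for $g=\chi^*\eta$,
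 \begin{multline}\label{Mink}
  \Ga_\La[g]-\Ga_\La[\eta]=\int d^2x\Big\{\frac{\kappa\La^2}{2\pi}\Big(1-\frac{\sqrt{|g|}}{g_{00}}\Big)+\frac{m^2}{8\pi}\sqrt{|g|}\ln g_{00}\\
  +\frac1{24\pi}\Big[\sqrt{|g|}K^2-\frac{e^{-\la}}2\sum_\pm\frac{N_\pm'^2}{N_\pm}\Big]\Big\}+o(1).
 \end{multline}
 For the sharp cutoff, $\int du\,\varrho(u)(\Ga_{u\La}-S_{u\La})\to W$ for every real $\varrho\in C_c^\infty(0,\infty)$ with $\int\varrho\,du=1$.
\end{thm}

\begin{proof}
 The first statement is \eqref{total}. Formula \eqref{Mink} follows from it because $\int d^2x\sqrt{|g|}$ is invariant. Averaging with $\varrho$ turns $E_\La$ and $S_\La$ for the sharp cutoff into the same quantities for the smooth cutoff $F(x)=\int_{|x|}^\infty\varrho\,du$. By \eqref{decomp} and \eqref{shape}, the limit of $\Ga_\La+\int dt\,E_\La$ is the same for both cutoffs. This gives the last statement.
\end{proof}

Combining Theorem~\ref{thm_main} with \eqref{Gamma_tr} and Sect.~\ref{Berry}, we obtain the result for the convention of \cite{KM}.

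\begin{thm}\label{thm_berry}
 Under the same assumptions, $\Ga^{tr}_\La-S_\La\to W-\gamma$, where $\gamma$ is given by \eqref{gamma}. For the splittings \eqref{weak} of the Minkowski spacetime, the $\e^2$ coefficient of $\gamma$ tends to \eqref{gamma2} as $L\to\infty$. This limit cannot be canceled by a local counterterm. For $\beta=0$ and every $\alpha\neq0$ its large mass expansion diverges for all $m$.
\end{thm}

The integral in \eqref{Mink} does not depend on the size of the box once the box contains the support of $\chi$. Its integrand has at most two derivatives and is analytic in $g_{\mu\nu}-\eta_{\mu\nu}$ near zero, and $-S_\La$ is a counterterm of the kind allowed in \cite{KM}. Thus in $\Ga_\La$ the splitting dependence of the zero-point energy at negative powers of $m^2$, including its exponentially small part, is canceled exactly.

What remains in $\Ga^{tr}_\La$ is a phase assigned to the ground state of the final flat Hamiltonian. By Duhamel's formula, $-\delta\Ga_\La$ is the time integral of the normalized $in$-$out$ matrix element of $\delta\hat H_\La$. The variation of $\Ga^{tr}_\La$ has the additional term $-\delta\gamma$, which comes from the final state alone. So the non-local dependence on the splitting is not an anomaly of these matrix elements.

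The scope of the results is as follows. The space is compact, and the cutoff is removed before the limit $L\to\infty$, whereas \cite{KM} takes these limits in the opposite order. The cutoff with counterdiabatic terms used in \cite{K20} is not treated. For $D>2$, Theorem~\ref{thm_mass} excludes negative powers of $m^2$ and non-analytic terms from the dependence of $\Ga_\La$ on the splitting. We have not found the coefficients of the polynomial \eqref{poly} in that case and make no claim that they are local.

\appendix
\section{Operator estimates}\label{Estimates}

We use two standard facts about Schatten classes \cite{Simon}. The first is H\"older's inequality. The second is that if $X_\La\to X$ in $\fS_q$, and uniformly bounded operators $Y_\La$ converge strongly to $Y$ together with their adjoints, then $X_\La Y_\La\to XY$ and $Y_\La X_\La\to YX$ in $\fS_q$. Limits are taken under integrals by dominated convergence. A similar functional setting for the Klein-Gordon equation is developed in \cite{DS}.

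Call $B=-\bar B$ \emph{regular} if it is symmetric with respect to \eqref{form}, is an isomorphism $\cH^{r+1}\to\cH^r$ for all $r$, and satisfies $(z,Bz)\geq C^{-1}\|z\|^2_{\cH^{1/2}}$. The generator of \eqref{H} is regular. Indeed, the inequality follows from $g_{00}>0$ and $m>0$, and eliminating $\pi$ from $Bz=z_1$ leaves a positive elliptic equation of second order for $\phi$. Adding the generator of a real quadratic form, of order at most zero, preserves regularity if it preserves the inequality. This follows from the Lax-Milgram lemma at $r=-1/2$, and by iteration and duality for other $r$. In particular, $B_c$ is regular.

For a regular $B$ and $r\in\frac12+\mathbb{Z}$, the form $(z,B^{2r}z)$ is the square of an equivalent norm on $\cH^r$, and $B$ is self-adjoint in this norm. The spectral theorem and interpolation give, for all real $r$ and $a$,
\begin{equation}\label{calc}
 \|f(B)\|_{\cH^r\to\cH^{r+a}}\leq C\sup_{x\in\mathrm{spec}\,B}|x|^a|f(x)|.
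\end{equation}
They also show that $\sgn B$ is a polarization. It is given by the principal value integral
\begin{equation}\label{sign}
 \sgn B=\frac1\pi\int_{-\infty}^\infty dy\,(B-iy)^{-1}.
\end{equation}
All constants below are uniform in $\La\geq1$, in the times, and in parameters ranging over compact sets.

\begin{lem}\label{lem_evol}
 For both smooth and sharp cutoffs, $M_\La(t,t')$ is uniformly bounded on each $\cH^r$. It converges to $M(t,t')$ strongly on $\cH^0$, together with its adjoint. In any polarization the blocks $(M_\La)_{--}$ and $M_{--}$ have uniformly bounded inverses, which converge in the same sense.
\end{lem}

\begin{proof}
 Let $i\dot z=B_\La z$ and $r\in\frac12+\mathbb{Z}$. Since $B_\La$ is symmetric and commutes with $B$,
 \[
  \partial_t(z,B^{2r}z)=(z,\partial_t(B^{2r})z).
 \]
 The modulus of the right-hand side is at most $C(z,B^{2r}z)$. Gronwall's inequality and interpolation give the uniform bound.

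 By \eqref{calc}, $\|B_\La-B\|_{\cH^2\to\cH^0}\leq C/\La$. Duhamel's formula gives the same estimate for $M_\La-M$, and strong convergence follows by density. The adjoint of $M_\La(t,t')$ with respect to \eqref{form} is $M_\La(t',t)$, so the adjoints converge too.

 In the scalar product of a polarization, conservation of \eqref{form} gives $M_{--}^\dag M_{--}=1+M_{+-}^\dag M_{+-}$ and $M_{--}M_{--}^\dag=1+M_{-+}M_{-+}^\dag$. Hence $\|M_{--}^{-1}\|\leq1$, and the same holds for $M_\La$. The convergence of the inverses follows from $Y_\La^{-1}-Y^{-1}=Y_\La^{-1}(Y-Y_\La)Y^{-1}$.
\end{proof}

\begin{lem}\label{lem_cut}
 Let $F$ be smooth. Let $B(\mu)=B+\mu X$ be regular for $\mu$ in a compact interval, with $X\in\fS_q$. Then $\|\partial_\mu^jB_\La\|_{\fS_{q/j}}\leq C\La^{1-j}$ for $1\leq j\leq q$, and $\partial_\mu B_\La\to X$ in $\fS_q$.
\end{lem}

\begin{proof}
 Write $h(x)=\int d\tau\,\hat h(\tau)e^{-i\tau x}$ with a Schwartz function $\hat h$. Then $B_\La=\La\int d\tau\,\hat h(\tau)e^{-i\tau B/\La}$. By Duhamel's formula, each derivative with respect to $\mu$ inserts a factor $-i\tau X/\La$ between two exponentials. The exponentials are uniformly bounded by \eqref{calc}, so H\"older's inequality gives the estimate. The first derivative is
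 \begin{equation}\label{DX}
  \cD_\La X:=-i\int d\tau\,\tau\hat h(\tau)\int_0^1du\,e^{-iu\tau B/\La}Xe^{-i(1-u)\tau B/\La}.
 \end{equation}
 The exponentials and their adjoints tend strongly to $1$. Hence $\cD_\La X\to h'(0)X=X$ in any Schatten class that contains $X$.
\end{proof}

\begin{lem}\label{lem_sign}
 Let $B$ be regular and let $\Theta$ be a polarization. If $B_o:=B_{+-}+B_{-+}$ has order $-a\leq0$, then $\sgn B-\Theta$ has order $-a-3/4$. It is smooth in parameters as an operator of this order if $B$ and $B_o$ are smooth as operators of orders $1$ and $-a$.
\end{lem}

\begin{proof}
 The operator $B_d:=B-B_o=(B+\Theta B\Theta)/2$ is regular, since its form is the mean of two positive forms. It commutes with $\Theta$, and \eqref{form} has the sign $\pm$ on the range of $P_\pm$. Hence $\sgn B_d=\Theta$, and \eqref{sign} gives
 \[
  \sgn B-\Theta=-\frac1\pi\int dy\,(B-iy)^{-1}B_o(B_d-iy)^{-1}.
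 \]
 By \eqref{calc}, the second resolvent is $O((1+|y|)^{-1})$ as an operator of order zero. The first is $O((1+|y|)^{-1/4})$ as an operator of order $-3/4$. So the integral converges in the required norm. The derivatives of the resolvents with respect to parameters obey the same bounds.
\end{proof}

\section{Variation of the local functional}\label{Variation}

The metric \eqref{metric2} can be written as $e^{2\la}(v_+dt+dx)(v_-dt-dx)$. Put $\psi:=(\dot\la-s\la'-s')/n$ and $\tilde v_\pm:=\tilde n\pm\tilde s$, with the notation \eqref{tilde}. The variation $\delta g=\mathcal{L}_\zeta g$ gives
\begin{equation}\label{rules}
\begin{gathered}
 \delta\la=\zeta^\mu\partial_\mu\la+(\zeta^1)'+s(\zeta^0)'=\tilde n\psi+\tilde s\la'+\tilde s',\\
 \delta v_\pm=\dot{\tilde v}_\pm\pm(\tilde v_\pm v_\pm'-v_\pm\tilde v_\pm'),\qquad \delta w=\partial_\mu(\zeta^\mu w).
\end{gathered}
\end{equation}
Hence
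\begin{equation}\label{var1}
 \delta\int d^2x\,w\la=\int d^2x\,w\big[(\zeta^1)'+s(\zeta^0)'\big]=\int d^2x(w\tilde s'+s\tilde w').
\end{equation}

For the second term of \eqref{I} note that $\sqrt{|g|}K^2=n\psi^2$. Introduce $\xi_\pm:=\la'\pm\psi$ and $\Phi_\pm:=\xi_\pm^2-2\xi_\pm'$. Integration by parts in $x$ gives
\begin{equation}
 I_2:=\int d^2x(n\psi^2-n\la'^2-2n'\la')=\int d^2x\Big[2\psi\dot\la-\frac12\sum_\pm v_\pm\Phi_\pm\Big].
\end{equation}
If $\psi$ is regarded as an independent variable, the last expression is stationary in $\psi$ at its actual value. So we may assign any variation to $\psi$. Choose $\delta\psi=(\tilde n\la'+\tilde s\psi+\tilde n')'$. Then
\begin{equation}
 \delta\xi_\pm=\pm(\tilde v_\pm\xi_\pm+\tilde v_\pm')',\qquad
 \delta\Phi_\pm=\pm(\tilde v_\pm\Phi_\pm'+2\tilde v_\pm'\Phi_\pm-2\tilde v_\pm''').
\end{equation}
Using \eqref{rules} and integrating by parts, we find
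\begin{equation}
\begin{split}
 \delta\int d^2x\,2\psi\dot\la&=-\sum_\pm\int d^2x(\tilde v_\pm\xi_\pm+\tilde v_\pm')\dot\xi_\pm=-\frac12\sum_\pm\int d^2x\,\tilde v_\pm\dot\Phi_\pm,\\
 \delta\int d^2x\,v_\pm\Phi_\pm&=\int d^2x(\dot{\tilde v}_\pm\Phi_\pm\mp2v_\pm\tilde v_\pm''').
\end{split}
\end{equation}
The terms with $\Phi_\pm$ combine into a total time derivative. Therefore
\begin{equation}\label{var2}
 \delta I_2=\int d^2x(v_+\tilde v_+'''-v_-\tilde v_-''')=2\int d^2x(n\tilde s'''+s\tilde n''').
\end{equation}
Formulas \eqref{var1} and \eqref{var2} show that $\delta I$ equals the right-hand side of \eqref{anomaly}.

\end{document}
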